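\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Rm}{\mathscr{R}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\title{Quarter-pinching of the one-loop deformed\\
universal hypermultiplet from a single Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cort\'es and Saha
that the one-loop deformed universal hypermultiplet metrics $g^c$, $c>0$,
are negatively curved and strictly $1/4$-pinched, including their formula
for the pinching function. Half of the curvature operator is obtained by
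differentiating three $1$-forms. A rotational symmetry then reduces all
sectional curvatures to the Gauss curvature of one surface. The same
argument applies to the Pedersen metric.
\end{abstract}

\section*{Introduction}

The one-loop deformation of the universal hypermultiplet \cite{RSV,ACDM}
is the family of metrics
\begin{equation}\label{eq:metric}
g^c=\frac{1}{4\rho^2}\left[\frac{\rho+2c}{\rho+c}\,\dif\rho^2
+\frac{\rho+c}{\rho+2c}\,\eta^2+2(\rho+2c)(\dif x^2+\dif y^2)\right],
\qquad c\ge0,
\end{equation}
on $M=\bR^{>0}\times\bR^3$, where $\eta=\dif\phi+x\,\dif y-y\,\dif x$.
(Our coordinates $(\rho,\phi,x,y)$ are called
$(\rho,\tilde\phi,\zeta^0,\tilde\zeta_0)$ in \cite{CS1}.) For $c=0$ this is
the complex hyperbolic plane. Cort\'es and Saha \cite{CS1} proved that for
$c>0$ the pointwise pinching lies strictly between $\frac14$ and $1$, and
approaches both values. They determine the six connection forms and the six
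curvature forms of $g^c$, diagonalise the curvature operator, and optimise
over decomposable $2$-forms. Most of the work is in the first two steps,
whose verification is left to the reader. The curvature of $g^c$ can also be
extracted from the general formula for the HK/QK correspondence in
\cite{CST}, which rests on a considerably longer computation. Related
calculations for metrics with Heisenberg symmetry appear in \cite{CS2,CM}.

Here we reprove this result, stated as Theorem~\ref{mainthm}, without solving
for the Levi-Civita connection. The curvature calculation for $g^c$ shrinks
to the three identities \eqref{eq:f} for one auxiliary function and the
second derivative \eqref{eq:second}. In Section~\ref{sec:plus} we check that
the curvature operator equals $-2$ on self-dual forms. This is the
quaternionic K\"ahler property of $g^c$, known from \cite{ACDM}, and we prove
it so that nothing about $g^c$ has to be assumed. In
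Section~\ref{sec:pinching} we observe that a quarter turn of the
$(x,y)$-plane leaves room for only one further unknown in the curvature
operator, and we read it off from the surface fixed by the turn.
Section~\ref{sec:Pedersen}, which is not needed for the main theorem,
recovers the result of \cite{CS1} on the Pedersen metric in the same way.

The tools are known, and our contribution is to combine them.
Lemma~\ref{lem:triple} belongs to Pleba\'nski's description of half
conformally flat Einstein metrics by $\mathrm{SO}(3)$-connections, and we
follow the argument of Fine \cite{F}, see also \cite[\S2.4]{FKP}. The
$1$-forms to which we apply it are, up to normalisation, the
$\mathrm{Sp}(1)$-connection familiar from the c-map, cf.\ \cite{ACDM}.
Splitting a plane into its self-dual and anti-self-dual parts goes back to
Singer and Thorpe \cite{ST} and is also done in \cite{CS1}. That rotational
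isotropy forces a double eigenvalue of the Weyl tensor was exploited by
Derdzi\'nski, see \cite{D} and the introduction of \cite{AG}. The isometries
that we use, including the quarter turn, are described in \cite[\S2]{CS2}.

\section{The curvature operator on self-dual forms}\label{sec:plus}

We write $K(\Pi)$ for the sectional curvature of a tangent plane $\Pi$. This
section and the next establish the following statement.

\begin{Th}[Cort\'es--Saha]\label{mainthm}
Let $c>0$ and $p=(\rho,\phi,x,y)\in M$, and put
\[
\tilde\rho=\frac{\rho}{c},\qquad
t=\left(\frac{\tilde\rho}{\tilde\rho+2}\right)^3 .
\]
The sectional curvatures of $g^c$ at $p$ fill the interval
$[-2-2t,\,-2+t]\subset(-4,-1)$. The pinching function
\begin{equation}\label{eq:pinching}
\delta_p:=\frac{\max_{\Pi\subset T_pM}K(\Pi)}{\min_{\Pi\subset T_pM}K(\Pi)}
=\frac{2-t}{2+2t}
=\frac{\tilde\rho^3+12\tilde\rho^2+24\tilde\rho+16}
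{4\tilde\rho^3+12\tilde\rho^2+24\tilde\rho+16}
\end{equation}
satisfies $\frac14<\delta_p<1$. It tends to $1$ as $\tilde\rho\to0$ and to
$\frac14$ as $\tilde\rho\to\infty$.
\end{Th}

Consider any Riemannian four-manifold with an orthonormal coframe
$(\theta^0,\dots,\theta^3)$, which we use to orient it. Let $(e_I)$ be the
dual frame and $\theta^{IJ}=\theta^I\wedge\theta^J$. Throughout, $(i,j,k)$
runs over the cyclic permutations of $(1,2,3)$. The bundles $\Lambda^\pm$ of
self-dual and anti-self-dual $2$-forms have the orthogonal bases
\[
\omega_i^\pm=\theta^{0i}\pm\theta^{jk},\qquad |\omega_i^\pm|^2=2 .
\]
We identify vectors with covectors, and normalise the self-adjoint curvature
operator $\Rm$ by $K(\Pi)=\langle\Rm(u\wedge v),u\wedge v\rangle$ for an
orthonormal basis $(u,v)$ of $\Pi$.

\begin{Lem}\label{lem:triple}
Suppose that $1$-forms $a_1,a_2,a_3$ and a constant $\lambda\ne0$ satisfy
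\begin{equation}\label{eq:triple}
\dif a_i-a_j\wedge a_k=\lambda\,\omega_i^+ .
\end{equation}
Then $\Rm=\lambda\,\mathrm{id}$ on $\Lambda^+$.
\end{Lem}

\begin{proof}
The Levi-Civita connection forms $\gamma_{IJ}=-\gamma_{JI}$ satisfy Cartan's
equations $\dif\theta^I=-\sum_J\gamma_{IJ}\wedge\theta^J$ and
$\Rm\theta^{IJ}=\dif\gamma_{IJ}+\sum_L\gamma_{IL}\wedge\gamma_{LJ}$. With
$b_i=\gamma_{0i}+\gamma_{jk}$, these give the usual structure equations of
$\Lambda^+$:
\[
\dif\omega_i^+=b_j\wedge\omega_k^+-b_k\wedge\omega_j^+,\qquad
\Rm\omega_i^+=\dif b_i-b_j\wedge b_k .
\]
By the second equation, it is enough to show that $\beta_i:=a_i-b_i$ vanishes.

Differentiating \eqref{eq:triple} and dividing by $\lambda$ gives
$\dif\omega_i^+=a_j\wedge\omega_k^+-a_k\wedge\omega_j^+$. Hence
$J_k\beta_j=J_j\beta_k$, where $J_i\alpha:=\star(\alpha\wedge\omega_i^+)$.
The map $J_i$ sends $(\theta^0,\theta^i,\theta^j,\theta^k)$ to
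$(\theta^i,-\theta^0,\theta^k,-\theta^j)$, so $J_1,J_2,J_3$ obey the
quaternion relations. Applying $J_i$ we obtain $-J_j\beta_j=J_k\beta_k$.
Thus any two of the three forms $J_i\beta_i$ add up to zero, and so all three
vanish.
\end{proof}

We now turn to $g^c$. In the coordinate $s=1/(2\rho)$ the metric
\eqref{eq:metric} reads
\begin{equation}\label{eq:GH}
\begin{gathered}
g^c=\frac{\dif s^2}{4G^2}+G^2\eta^2+H^2(\dif x^2+\dif y^2),\\
G=s\sqrt{\frac{1+2cs}{1+4cs}},\qquad H=\sqrt{s(1+4cs)},
\end{gathered}
\end{equation}
and we use the coframe
\begin{equation}\label{eq:coframe}
\theta^0=-\frac{\dif s}{2G},\qquad \theta^1=G\,\eta,\qquad
\theta^2=H\,\dif x,\qquad \theta^3=H\,\dif y .
\end{equation}
A prime denotes the derivative with respect to $s$.

\begin{Prop}\label{prop:plus}
The curvature operator of $g^c$ equals $-2\,\mathrm{id}$ on $\Lambda^+$.
\end{Prop}

\begin{proof}
The function $f=2\sqrt{s(1+2cs)}$ satisfies
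\begin{equation}\label{eq:f}
f^2-2s=2H^2,\qquad sf=2GH,\qquad sff'=2H^2,
\end{equation}
and therefore $f'=H/G$. Put $(a_1,a_2,a_3)=(s\,\eta,\,f\,\dif x,\,f\,\dif y)$.
Since $\dif\eta=2\,\dif x\wedge\dif y$,
\begin{alignat*}{2}
\dif a_1-a_2\wedge a_3&=\dif s\wedge\eta-(f^2-2s)\,\dif x\wedge\dif y
&&=-2\,\omega_1^+,\\
\dif a_2-a_3\wedge a_1&=f'\,\dif s\wedge\dif x-sf\,\dif y\wedge\eta
&&=-2\,\omega_2^+,\\
\dif a_3-a_1\wedge a_2&=f'\,\dif s\wedge\dif y-sf\,\eta\wedge\dif x
&&=-2\,\omega_3^+ .
\end{alignat*}
So Lemma~\ref{lem:triple} applies with $\lambda=-2$.
\end{proof}

\section{Sectional curvature and pinching}\label{sec:pinching}

By a \emph{quarter turn} we mean an isometry which pulls back
$(\theta^0,\theta^1,\theta^2,\theta^3)$ to
$(\theta^0,\theta^1,-\theta^3,\theta^2)$. The components of the fixed point
set of an isometry are totally geodesic submanifolds. For a quarter turn they
are surfaces tangent to $e_0$ and $e_1$.

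\begin{Lem}\label{lem:turn}
Suppose that $\Rm=\lambda\,\mathrm{id}$ on $\Lambda^+$ and that $p$ lies on
the fixed surface $\Sigma$ of a quarter turn. Write the Gauss curvature of
$\Sigma$ at $p$ as $\lambda-2t$. Then a plane $\Pi$ at $p$ with orthonormal
basis $(u,v)$ has curvature
\begin{equation}\label{eq:K}
K(\Pi)=\lambda+t-3t\,\omega_1^-(u,v)^2 ,
\end{equation}
and these values fill the closed interval with endpoints $\lambda-2t$ and
$\lambda+t$.
\end{Lem}

\begin{proof}
The operator $W=\Rm-\lambda\,\mathrm{id}$ is self-adjoint and vanishes on
$\Lambda^+$, so it preserves $\Lambda^-$. Its traces on $\Lambda^+$ and
$\Lambda^-$ differ by $2\sum_i\langle\Rm\theta^{0i},\theta^{jk}\rangle$,
which is zero by the first Bianchi identity. Hence $W$ is trace-free on
$\Lambda^-$. At $p$ it commutes with the quarter turn, which acts on
$\Lambda^-$ as a rotation by a right angle about $\omega_1^-$. It therefore
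preserves this axis and, being self-adjoint, is scalar on the orthogonal
plane. Thus
\[
W|_{\Lambda^-}=\operatorname{diag}(-4\tau,\,2\tau,\,2\tau)
\]
in the basis $(\omega_i^-)$, for some $\tau\in\bR$.

The anti-self-dual part of $\xi=u\wedge v$ is $\frac12\sum_i n_i\omega_i^-$,
where $n_i=\omega_i^-(u,v)$. Its squared norm is $\frac12$, because
$|\xi|=1$ and $\xi\wedge\xi=0$. So $n_1^2+n_2^2+n_3^2=1$ and
\[
K(\Pi)=\lambda+\langle W\xi,\xi\rangle
=\lambda+\tau(-2n_1^2+n_2^2+n_3^2)=\lambda+\tau-3\tau n_1^2 .
\]
The plane $T_p\Sigma$ has $n_1^2=1$ and, as $\Sigma$ is totally geodesic,
curvature $\lambda-2t$. This shows that $\tau=t$. Finally, $n_1^2$ takes every
value in $[0,1]$, since $n_1=\cos\alpha$ for $u=e_0$ and
$v=\cos\alpha\,e_1+\sin\alpha\,e_2$.
\end{proof}

It remains to compute one Gauss curvature.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The translations
\[
(s,\phi,x,y)\longmapsto(s,\ \phi+y_0x-x_0y,\ x+x_0,\ y+y_0)
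\]
preserve the coframe \eqref{eq:coframe}, so we may assume that $p$ lies on
$\Sigma=\{x=y=0\}$. This is the fixed surface of the quarter turn
$(s,\phi,x,y)\mapsto(s,\phi,-y,x)$. Its metric is $\dif r^2+G^2\dif\phi^2$,
where $\dif r=\dif s/(2G)$. As $\partial_rG=2GG'=(G^2)'$, its Gauss
curvature is
\begin{equation}\label{eq:Gauss}
K_\Sigma=-\frac{\partial_r^2G}{G}=-2\,(G^2)'' .
\end{equation}
Now $2G^2=s^2+s^2/(1+4cs)$, and for any constant $q\ge0$ we have
\begin{equation}\label{eq:second}
\left(\frac{s^2}{1+qs}\right)''=\frac{2}{(1+qs)^3}.
\end{equation}
Since $1+4cs=(\tilde\rho+2)/\tilde\rho$, it follows that $K_\Sigma=-2-2t$,
with $t$ as in the theorem.

By Proposition~\ref{prop:plus} and Lemma~\ref{lem:turn}, the sectional
curvatures at $p$ fill $[-2-2t,-2+t]$, which gives \eqref{eq:pinching}. As
$\tilde\rho$ runs through $(0,\infty)$, the number $t$ increases strictly
from $0$ to $1$. Hence this interval lies in $(-4,-1)$, and
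$\delta_p=(2-t)/(2+2t)$ decreases strictly from $1$ to $\frac14$, without
attaining either value.
\end{proof}

\begin{Rem}
For $g^c$, formula \eqref{eq:K} can be written as
\[
K(\Pi)=(1-t)\,(-2)+t\,\bigl(-1-3\,\omega_1^-(u,v)^2\bigr).
\]
So at each point the curvature of $g^c$ is a convex combination of that of
real hyperbolic space of curvature $-2$ and that of the complex hyperbolic
plane of holomorphic sectional curvature $-4$. Curvature tensors of this
shape were studied by Tricerri and Vanhecke \cite{TV}.
\end{Rem}

\section{The Pedersen metric}\label{sec:Pedersen}

For $m^2\ge0$, Pedersen \cite{P} constructed a smooth metric on the unit ball
in $\bR^4$ which is given in polar coordinates by
\[
\kappa^m=\frac{1}{(1-\varrho^2)^2}\left(
\frac{1+m^2\varrho^2}{1+m^2\varrho^4}\,\dif\varrho^2
+\varrho^2(1+m^2\varrho^2)(\sigma_1^2+\sigma_2^2)
+\frac{\varrho^2(1+m^2\varrho^4)}{1+m^2\varrho^2}\,\sigma_3^2\right).
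\]
Here the $\sigma_i$ are left-invariant forms on $S^3$ with
$\dif\sigma_i=2\,\sigma_j\wedge\sigma_k$.

\begin{Th}[Cort\'es--Saha]
The sectional curvatures of $\kappa^m$ at a point of radius $\varrho$ fill
the interval
\[
[-4-2\mu,\,-4+4\mu],\qquad
\mu=m^2\left(\frac{1-\varrho^2}{1+m^2\varrho^2}\right)^3 .
\]
In particular, the largest one is $4(m^2-1)$, attained at the origin, and
$\kappa^m$ is negatively curved exactly when $m^2<1$.
\end{Th}

\begin{proof}
By continuity we may assume that $\varrho>0$. Put
$s=\varrho^2/(1-\varrho^2)$ and $q=1+m^2$. Then \eqref{eq:coframe} is an
orthonormal coframe for $\kappa^m$ if we replace $(\eta,\dif x,\dif y)$ by
$(\sigma_3,\sigma_1,\sigma_2)$ and take
\[
G^2=\frac{s(1+2s+qs^2)}{1+qs}=s+s^2-\frac{m^2s^2}{1+qs},\qquad
H^2=s(1+qs).
\]
The function $f=2\sqrt{1+2s+qs^2}$ satisfies
\[
f^2-4(1+s)=4H^2,\qquad sf=2GH,\qquad sff'=4H^2 .
\]
As in Proposition~\ref{prop:plus}, these identities say that
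$(a_1,a_2,a_3)=(2(1+s)\sigma_3,\,f\sigma_1,\,f\sigma_2)$ solves
\eqref{eq:triple} with $\lambda=-4$.

The inner automorphism of $S^3$ which pulls back
$(\sigma_1,\sigma_2,\sigma_3)$ to $(-\sigma_2,\sigma_1,\sigma_3)$ defines a
quarter turn. Left translations are isometries and move any point onto its
fixed surface $\Sigma$. On $\Sigma$ we have $\sigma_1=\sigma_2=0$ and locally
$\sigma_3=\dif\phi$, so \eqref{eq:Gauss} and \eqref{eq:second} give
\[
K_\Sigma=-4+\frac{4m^2}{(1+qs)^3}=-4+4\mu .
\]
The claim follows from Lemmas~\ref{lem:triple} and~\ref{lem:turn}, with
$t=-2\mu$.
\end{proof}

\end{document}
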